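# A short deterministic proof that minimum distance and decoding are NP-hard for elliptic codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng proved that computing the minimum distance and maximum-likelihood decoding are NP-hard for algebraic geometry codes, already for elliptic curves. His reduction is randomized and depends on primes in arithmetic progressions with exponentially large modulus. We give an elementary proof that writes down the curve and its points by formulas. Beyond the standard description of elliptic codes, it uses one identity, a parity argument and a degree count. The reduction is deterministic, so the result is also stronger.

## 1. Introduction

Let $E$ be an elliptic curve $y^2=(\text{cubic in }x)$ over a field $K$ of odd characteristic, with origin $O$. Let

$$f_1,f_2,f_3,f_4,f_5,f_6,\ldots\;=\;1,\;x,\;y,\;x^2,\;xy,\;x^3,\ldots$$

These functions have pole orders $0,2,3,4,5,6,\ldots$ at $O$. By Riemann–Roch, $f_1,\dots,f_k$ is a basis of $L(k[O])$.

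Given distinct points $P_1,\dots,P_n\in E(K)\setminus\{O\}$ and $2\le k<n$, the *elliptic code* $C_k\subseteq K^n$ is the row space of the $k\times n$ matrix $(f_j(P_i))$. Write $r$ for the last row of this matrix and $C_{k-1}$ for the span of the other rows. We write $d$ for minimum distance and $\operatorname{dist}$ for Hamming distance.

### Previous results

For general linear codes, decoding is NP-hard by Berlekamp, McEliece and van Tilborg [2], and minimum distance is NP-hard by Vardy [13]. Guruswami and Vardy [6] proved that decoding is NP-hard for Reed–Solomon codes.

Cheng [3] proved that both problems are NP-hard for elliptic codes under zero-error randomized reductions, and remarked that he would prefer to avoid the randomness. His proof is the simplest I know of. It has four steps:

1. Pass from subset sum to subset sum modulo a large random prime $q$.
2. Find a random prime $p=O(q^2)$ with $p\equiv-1\pmod{3q}$.
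3. Use the group structure of a supersingular curve over $\mathbb F_p$ to sample a point of order $q$.
4. Translate sums of multiples of this point into codewords.

Step 2 is the deep one. The arXiv version justifies it by the Siegel–Walfisz theorem, which does not apply to moduli this large. A quantitative form of Linnik's theorem repairs the step, with $p=q^{O(1)}$.

I know of no earlier deterministic reduction. Li, Wan and Zhang [9] quote the result in its randomized form. Kosters and Yeo [8] prove a closely related NP-completeness result under the *assumption* that points of exponentially large order can be constructed in polynomial time.

### What is new

We reduce from *exact cover by 3-sets* (X3C): given distinct 3-element subsets $T_1,\dots,T_n$ of a set of size $m=3k$, do $k$ of them partition the set? This problem is NP-complete even when each element lies in at most three of the triples [5, problem SP2]. We use that version.

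> **Theorem.** Fix an odd prime $\ell$. A deterministic polynomial-time algorithm maps an X3C instance to a finite field $F$ of characteristic $\ell$, an elliptic curve over $F$, points $P_1,\dots,P_n$ on it, and an integer $k$ with $n/3\le k<n$, such that
> $$d(C_k)=\operatorname{dist}(r,C_{k-1})=\begin{cases}n-k&\text{if there is an exact cover,}\\ n-k+1&\text{otherwise.}\end{cases}$$
> Hence minimum distance and maximum-likelihood decoding are NP-hard for elliptic codes of rate bounded away from zero.

In particular, testing whether an elliptic code is maximum distance separable is coNP-complete. As in [3], the alphabet is exponentially large: here $\log|F|=O(n^3\log n)$.

The proof keeps the idea of Cheng's step 4 and needs none of steps 1–3. There is no search for primes, no primality testing, no point counting and no point of large order. We work first over a rational function field, where points that are independent modulo 2 can be written down. We then substitute a finite field element for the variable.

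The curve and its independence proof are adapted from Ulmer's work on the Legendre curve [12]. The use of parity to detect exact covers goes back to [2], and extension fields of large degree are used for a similar purpose in [6].

Section 2 is the entire proof. Besides the basis above, it uses only the chord-and-tangent law and Abel's theorem [11, Cor. III.3.5]: *a degree-zero divisor $\sum n_P[P]$ is principal if and only if $\sum n_PP=O$.* The appendix is not needed for the theorem. It recovers the prime-field parameters stated in [3].

## 2. The proof

### Step 1. Distances and zero sums

For a $k$-element set $I\subseteq\{1,\dots,n\}$, put $\Delta_I=\det(f_j(P_i))_{j\le k,\;i\in I}$. The following lemma is Cheng's translation, proved for both problems at once.

**Lemma 1.**

(a) $\Delta_I=0$ if and only if $\sum_{i\in I}P_i=O$.

(b) Both $d(C_k)$ and $\operatorname{dist}(r,C_{k-1})$ equal $n-k$ if some $\Delta_I$ vanishes. Otherwise both equal $n-k+1$.

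*Proof.* (a) We may pass to the algebraic closure of $K$. The determinant vanishes exactly when some nonzero $f\in L(k[O])$ vanishes at every $P_i$ with $i\in I$. Since $f$ has at most $k$ poles, this says that its divisor is $\sum_{i\in I}[P_i]-k[O]$. Now apply Abel's theorem.

(b) A nonzero function in $L(j[O])$ has at most $j$ zeros. So for $j=k-1$ and $j=k$, the code $C_j$ has dimension $j$ and minimum distance at least $n-j$. Therefore

$$n-k\le d(C_k)\le\operatorname{dist}(r,C_{k-1})\le n-k+1.$$

The middle inequality holds because $r\in C_k\setminus C_{k-1}$. The last holds because a code of dimension $k-1$ takes all possible values on some $k-1$ coordinates.

The code $C_k$ has a word of weight $n-k$ exactly when some $\Delta_I=0$. Such a word is too light to lie in $C_{k-1}$, so a scalar multiple of it lies in $r+C_{k-1}$. In that case $\operatorname{dist}(r,C_{k-1})=n-k$ as well. ∎

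### Step 2. A curve with explicit independent points

Take an X3C instance. The bound on occurrences gives $n\le3k$. Instances with $n\le k$ are decided by inspection and can be replaced by fixed instances, so assume $n>k$. Adding three new elements and the triple consisting of them preserves the answer. So we may also assume that $m=3k$ is **odd** and at least $9$. Identify the ground set with $\mathbb Z/m$.

Let $s$ be the least power of $\ell^2$ exceeding $2m$. Then $s=O(m)$ and $s\equiv1\pmod4$. Choose nonzero elements $c_j\in\mathbb F_s$, for $j\in\mathbb Z/m$, with distinct squares. Over the rational function field $K=\mathbb F_s(t)$, define

$$E:\;y^2=x\,(x-t)\,(x-t+t^s),\qquad G_j=\Bigl(t+c_j^2,\;\;c_j\,(t+c_j^2)^{(s+1)/2}\Bigr).$$

The cubic has distinct roots, so $E$ is an elliptic curve. The point $G_j$ lies on $E$ because, at $x=t+c_j^2$, the three factors are $t+c_j^2$, then $c_j^2$, and then $t^s+c_j^2=(t+c_j^2)^s$.

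**Lemma 2.** If $\sum_je_jG_j=O$ with $e_j\in\mathbb Z$, then every $e_j$ is even.

*Proof.* Write the curve as $y^2=x^3+Ax^2+Bx$, where $B\ne0$. The classical descent map $\delta:E(K)\to K^*/K^{*2}$ sends $O$ to $1$, sends $(0,0)$ to $B$, and sends every other point to its $x$-coordinate.

We recall why $\delta$ is a homomorphism. Since $\delta(-P)=\delta(P)=\delta(P)^{-1}$, it suffices to show that the product of $\delta$ over three points cut out by a line $y=\lambda x+\nu$ is a square. Their $x$-coordinates are the roots of

$$x^3+Ax^2+Bx-(\lambda x+\nu)^2.$$

If $\nu\ne0$, the roots have product $\nu^2$. If $\nu=0$, one root is $0$ and the other two have product $B$, so the three values of $\delta$ have product $B^2$.

Applying $\delta$ to the given relation shows that $\prod_j(t+c_j^2)^{e_j}$ is a square in $\mathbb F_s(t)$. The linear factors are distinct, so all the exponents are even. ∎

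### Step 3. Exact covers are zero sums

For each triple $T_i$, put

$$P_i=\sum_{j\in T_i}(G_j-G_{j+1}).$$

**Lemma 3.** The points $P_i$ are distinct and different from $O$. For $|I|=k$, we have $\sum_{i\in I}P_i=O$ if and only if $(T_i)_{i\in I}$ is an exact cover.

*Proof.* For an integer vector $e=(e_j)_{j\in\mathbb Z/m}$, let

$$\phi(e)=\sum_je_j(G_j-G_{j+1})=\sum_j(e_j-e_{j-1})G_j.$$

Then $P_i=\phi(\mathbf 1_{T_i})$. By Lemma 2, if $\phi(e)=O$ then all the $e_j$ have the same parity.

Each of the vectors $\mathbf 1_{T_i}$ and $\mathbf 1_{T_i}-\mathbf 1_{T_{i'}}$, for $i\ne i'$, has an entry $\pm1$. Each also has an entry $0$, because $m>6$. This proves the first claim.

Now let $e_j$ be the number of triples $T_i$ with $i\in I$ that contain $j$. Then $\sum_{i\in I}P_i=\phi(e)$ and $\sum_je_j=m$. For an exact cover every $e_j$ is $1$, so $\phi(e)=O$. Conversely, suppose $\phi(e)=O$. The $e_j$ have the same parity and an odd sum, so all are odd. They are then $m$ positive integers with sum $m$, so all equal $1$. ∎

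By Lemma 1(a), $\Delta_I\in\mathbb F_s(t)$ vanishes exactly when $I$ gives an exact cover.

### Step 4. Substituting for $t$

Each $P_i$ is obtained from points $\pm G_j$ by five additions on $E$. This takes a bounded number of arithmetic operations, starting from polynomials of degree $O(s)$. So we can compute

$$P_i=(X_i/Z_i,\;Y_i/Z_i),\qquad X_i,Y_i,Z_i\in\mathbb F_s[t],$$

with all degrees at most some $D$ satisfying $s\le D=O(s)$.

For $j\le k$, the monomial $f_j$ has total degree at most $k$. Thus $Z_i^kf_j(P_i)$ is a polynomial of degree at most $kD$. It follows that the following polynomials all have degree at most $k^2D$:

- $t$, $t^s$ and $t^s-t$, the differences of the roots of the cubic;
- $Z_i$, $\;X_iZ_{i'}-X_{i'}Z_i\;$ and $\;Y_iZ_{i'}-Y_{i'}Z_i$;
- $\Delta_I\prod_{i\in I}Z_i^k$, for every $k$-element set $I$.

Let $N$ be the least power of $2$ exceeding $k^2D$. Take a nonsquare $\gamma\in\mathbb F_s$ and put

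$$F=\mathbb F_s[t]/(t^N-\gamma).$$

This is a field. Indeed, $-1$ is a square in $\mathbb F_s$, so the norm $-\gamma$ of $\sqrt\gamma$ is a nonsquare. Hence $\sqrt\gamma$ is a nonsquare in $\mathbb F_s(\sqrt\gamma)$. Repeating the argument, each further square root doubles the degree.

Reduce the curve and the points modulo $t^N-\gamma$. Every listed polynomial has degree less than $N$, so it vanishes in $F$ if and only if it was already zero. By the first item, the reduced curve is elliptic. By the second, the reduced points are distinct affine points on it. By the third, $\Delta_I$ vanishes in $F$ exactly when $I$ gives an exact cover. Lemma 1(b), applied over $F$, now gives the distances claimed in the theorem.

Finally, $\mathbb F_s$, the $c_j$ and $\gamma$ can be found by exhaustive search, since $s=O(m)$. The field $F$ has degree $N=O(k^3)$ over $\mathbb F_s$. The algorithm computes only the $n$ points and the matrix $(f_j(P_i))$, never the determinants. It is therefore deterministic and runs in polynomial time. **This proves the theorem.** ∎

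## Appendix. Cheng's prime-field parameters

The codes above are defined over extension fields. Cheng's are defined over prime fields: his Theorem 1 turns a $k$-subset-sum instance modulo a prime $q$ into an $[n,k]_p$ algebraic geometry code with $p=O(q^2)$. For completeness, we recover both hardness for elliptic codes over prime fields and that exact statement.

We assume $2\le k<n$. We also make explicit the distinctness conditions that are tacit in [3]. We neither use nor prove Cheng's auxiliary Lemma 1, which asserts that a point of prescribed prime order $q$ can be found with $p=O(q^2)$.

**Proposition A.** Let $a_1,\dots,a_n,b$ be distinct positive integers with total sum $S$. In zero-error expected polynomial time one can construct a prime $p=O(S)$, an elliptic $[n,k]_p$ code $C$, an elliptic subcode $C'$ and a word $r$ with the following property. Both $d(C)$ and $\operatorname{dist}(r,C')$ equal $n-k$ if some $k$ of the $a_i$ sum to $b$, and both equal $n-k+1$ otherwise.

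*Proof.* One can sample a uniform integer in $[1,X]$, together with its factorization, in expected time polynomial in $\log X$ (Bach [1]; Kalai [7] gives a four-line algorithm). Let $X$ be a large constant multiple of $S$. Sample until the integer is $p+1$ for a prime $p>S$ with $p\equiv2\pmod3$. Primality is decidable in polynomial time, and the prime number theorem for the fixed modulus $3$ shows that $O(\log S)$ trials suffice on average.

The curve $y^2=x^3+1$ over $\mathbb F_p$ has $p+1$ points, because cubing is a bijection. Its group is cyclic. Otherwise it would contain the full torsion subgroup for some prime, which by the Weil pairing divides $\gcd(p-1,p+1)=2$. But $x^3+1$ has only one root.

For random $y$, the point $((y^2-1)^{(2p-1)/3},y)$ is a generator with probability $\Omega(1/\log p)$. The factorization of $p+1$ lets us test this. Given a generator $G$, put $P_i=a_iG$ and $Q=bG$. Since $p>S$, the $P_i$ are distinct and avoid $O$ and $\pm Q$. Also, $\sum_{i\in I}P_i=Q$ exactly when $\sum_{i\in I}a_i=b$.

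Replace $f_k$ by $(y+y_Q)/(x-x_Q)$, whose only poles are simple poles at $Q$ and $O$. Then $f_1,\dots,f_k$ is a basis of $L((k-1)[O]+[Q])$. The proof of Lemma 1 applies with this divisor in place of $k[O]$ and with target $Q$ in place of $O$. ∎

For X3C, take $a_i=\sum_{j\in T_i}4^j$ and $b=\sum_{j=0}^{m-1}4^j$. No carries occur, so both problems are NP-hard under zero-error reductions for elliptic codes of positive rate over prime fields of size $2^{O(n)}$.

Cheng's Theorem 1 as stated does not restrict the genus, and in that form it holds deterministically. The argument combines a polynomial trick of Cheng and Murray [4] with the freedom afforded by large genus (compare [10]).

**Proposition B.** Let $q$ be prime, let $a_1,\dots,a_n\in\mathbb F_q$ be distinct, and let $b\in\mathbb F_q$. In deterministic polynomial time one can construct an algebraic geometry $[n,k]_p$ code with $p=O(q^2)$ prime. Its minimum distance is $n-k$ if some $k$ of the $a_i$ sum to $b$, and $n-k+1$ otherwise.

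*Proof.* If $q\le4n$, solve the instance by dynamic programming. Replace it by the instance $a_i=i$ modulo a prime in $(4n^2,8n^2]$, with $b=k(k+1)/2$ for "yes" and $b=0$ for "no". This prime is $O(q^2)$ because $n\le q$. So we may assume $q>4n$ and take $p=q$.

Let $g=x^k-bx^{k-1}+\kappa$, with the constant $\kappa$ chosen so that every $g(a_i)\ne0$. Let $N\ge3$ be least such that $M=(k-1)N-1$ exceeds $n$. Then $M<3n$ and $N<q$. Put $w=\prod_i(x-a_i)$, and interpolate a monic $h_0$ of degree $M$ with $h_0(a_i)=g(a_i)^N$.

A multiple root $\xi$ of $h=h_0+cw$ determines $c=-h_0(\xi)/w(\xi)$. It is also a root of $h_0'w-h_0w'$, which has leading coefficient $M-n\ne0$ and degree below $4n$. So some $c\in\{0,\dots,4n\}$ makes $h$ squarefree, and we find it by trial.

The affine curve $y^N=h(x)$ is then smooth. Since $\gcd(M,N)=1$, it is absolutely irreducible with one place at infinity, where $x$ and $y$ have pole orders $N$ and $M$. The monomials $x^iy^j$ with $j<N$ span its coordinate ring and have distinct pole orders. Hence $L(M\infty)$ has basis $1,x,\dots,x^{k-2},y$.

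Evaluate this space at the points $(a_i,g(a_i))$. The codewords are the values at the $a_i$ of the polynomials $\lambda(x^k-bx^{k-1})+u(x)$ with $\deg u\le k-2$. A nonzero polynomial of this form has at most $k$ roots. There is one vanishing at $k$ given points exactly when those points sum to $b$. The Singleton bound $d\le n-k+1$ finishes the proof. ∎

## References

1. E. Bach, How to generate factored random numbers, *SIAM J. Comput.* 17 (1988), 179–193.
2. E. Berlekamp, R. McEliece and H. van Tilborg, On the inherent intractability of certain coding problems, *IEEE Trans. Inform. Theory* 24 (1978), 384–386.
3. Q. Cheng, Hard problems of algebraic geometry codes, arXiv:cs/0507026 (2005); *IEEE Trans. Inform. Theory* 54 (2008). Our numbering and comments refer to the arXiv version.
4. Q. Cheng and E. Murray, On deciding deep holes of Reed–Solomon codes, arXiv:cs/0509065.
5. M. Garey and D. Johnson, *Computers and Intractability*, Freeman, 1979.
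6. V. Guruswami and A. Vardy, Maximum-likelihood decoding of Reed–Solomon codes is NP-hard, *IEEE Trans. Inform. Theory* 51 (2005), 2249–2256.
7. A. Kalai, Generating random factored numbers, easily, *J. Cryptology* 16 (2003), 287–289.
8. M. Kosters and S. L. Yeo, Notes on summation polynomials, arXiv:1503.08001.
9. J. Li, D. Wan and J. Zhang, On the minimum distance of elliptic curve codes, arXiv:1501.01138.
10. R. Pellikaan, B.-Z. Shen and G. van Wee, Which linear codes are algebraic-geometric?, *IEEE Trans. Inform. Theory* 37 (1991), 583–602.
11. J. Silverman, *The Arithmetic of Elliptic Curves*, Springer, 1986.
12. D. Ulmer, Explicit points on the Legendre curve, *J. Number Theory* 136 (2014), 165–194; arXiv:1002.3313.
13. A. Vardy, The intractability of computing the minimum distance of a code, *IEEE Trans. Inform. Theory* 43 (1997), 1757–1766.
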